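\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\dangle}[1]{\left\langle #1 \right\rangle}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Nm}{N}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LZ}{\mathscr{L}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
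\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}

\title[Integral homology of cyclic covers]{Integral homology and Tate
  modules of cyclic covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\delta$ be an automorphism of finite order of a smooth
  projective curve $C$. Over $\cc$, the action of $\delta$ on
  $H_1(C,\zz)$ is shown to be conjugate over $\zz$ to its rational
  canonical form. In any characteristic, the corresponding statement
  holds for all Tate modules and for the Dieudonn\'e module of the
  Jacobian. There is no condition on the order, the quotient curve or
  the ramification. Over $\cc$ we also prove that the eigenvalues of
  $\delta$ on holomorphic differentials determine its conjugacy class
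  in $\Sp_{2g}(\zz)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $K$ of arbitrary
characteristic $\Char(K)$. Curves are smooth, projective and
connected. For an abelian variety $A$ over $K$ and any prime $\ell$,
put $T_\ell A:=\varprojlim A(K)[\ell^i]$. When $\Char(K)=p>0$, let $W$
be the ring of Witt vectors of $K$, and $\DD(A)$ the covariant
Dieudonn\'e module of $A[p^\infty]$, which is free of rank $2\dim A$
over $W$. The $D$-th cyclotomic polynomial is written $\Phi_D$, and
$P_D:=(T^D-1)/(T-1)$. A curve over $\cc$ is identified with its
Riemann surface, and homology has coefficients in $\zz$.

Let $C$ be a curve of genus $g$ with an automorphism $\delta$ of finite
order $N$, possibly divisible by $\Char(K)$. It acts on $J:=\Jac(C)$ by
Albanese functoriality, with characteristic polynomial of the form
$\prod_{D\mid N}\Phi_D^{m_D}$. Define
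\begin{equation}\label{eq:model}
  F_j:=\prod_{D\mid N,\; m_D\geq j}\Phi_D\quad (j\geq 1),\qquad
  L_\delta:=\bigoplus_{j\geq 1}\zz[T]/(F_j).
\end{equation}
Thus $T$ acts on $L_\delta$ by the rational canonical form of $\delta$.
On every module attached to $C$ or $J$, we let $T$ act as $\delta$.

\begin{thm}[Main Theorem]\label{thm:main}
  Let $\delta$ be any automorphism of finite order of a curve $C$.
  \begin{enumerate}
  \item[(i)] If $K=\cc$, then $H_1(C,\zz)\simeq L_\delta$ as
    $\zz[T]$-modules. In particular, the characteristic polynomial of
    $\delta$ determines its conjugacy class in $\GL_{2g}(\zz)$.
  \item[(ii)] For every prime $\ell\neq\Char(K)$, we have
    $T_\ell J\simeq L_\delta\otimes\zz_\ell$ as $\zz_\ell[T]$-modules.
  \item[(iii)] If $\Char(K)=p>0$, then $\DD(J)\simeq L_\delta\otimes W$
    as $W[T]$-modules. Moreover,
    $T_pJ\simeq\bigoplus_j\zz_p[T]/(F_j')$, where the $F'_j$ are the
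    invariant factors of $\delta$ on $T_pJ\otimes\qq_p$.
  \end{enumerate}
\end{thm}

The multiplicities $m_D$ are classical \cite[VI.4]{Serre}. If
$C/\dangle{\delta}$ has genus $h$, then $m_1=2h$, and for $D>1$ the
number $m_D-(2h-2)$ is the degree of the Artin conductor of a character
of order $D$. For a tame cover with $d_i$ points above the $i$-th branch
point, this reads
\begin{equation}\label{eq:mult}
  m_D=2h-2+\abs{\{i\,:\, D\nmid d_i\}}\qquad (D>1).
\end{equation}

The main theorem of Wang, Xue and Yu \cite[Theorem 1.1]{WXY} concerns
tame covers of $\pp^1$ with $n+1$ branch points, all totally ramified.
It states that $T_\ell J$ is free over $\zz_\ell[T]/(P_N)$ for
$\ell\neq\Char(K)$, and that $H_1(C,\zz)$ is projective over
$\zz[T]/(P_N)$ when $K=\cc$. This is the case $h=0$ and $d_i=1$ for all
$i$, in which $L_\delta=(\zz[T]/(P_N))^{n-1}$. Theorem~\ref{thm:main}
removes all of these hypotheses. It also identifies the lattice
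$H_1(C,\zz)$ itself, which the completions alone do not determine. The
results of \cite{WXY} on endomorphisms, kernels and fixed points extend
as follows.

\begin{cor}\label{cor:optimal}
  Inside $\End(J)\otimes\qq$ one has
  $\qq[\delta]\cap\End(J)=\zz[\delta]$.
\end{cor}

\begin{cor}\label{cor:kernel}
  Let $U$ be a set of divisors of $N$ and
  $\Phi_U:=\prod_{D\in U}\Phi_D$. The quotient of the group scheme
  $\ker\Phi_U(\delta)$ by its largest abelian subvariety has order
  \[\prod_{D\in U}\ \prod_{D'\mid N,\;D'\notin U}
    \abs{\Res(\Phi_D,\Phi_{D'})}^{\max(0,\,m_{D'}-m_D)}.\]
  If $\Char(K)\nmid N$, the component group of $\ker(\delta-1)$ is
  isomorphic to $\bigoplus_{j>m_1}\zz/F_j(1)\zz$.
\end{cor}

Theorem~\ref{thm:main} disregards the principal polarization. Once the
polarization is retained, the eigenvalues of $\delta$ on holomorphic
differentials become an invariant, namely the conjugacy class in
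$\Sp_{2g}(\mathbb{R})$. There is no further invariant over $\zz$.

\begin{thm}\label{thm:polarized}
  Let $\delta$ and $\delta'$ be automorphisms of order $N$ of curves
  $C$ and $C'$ over $\cc$. There is an isomorphism
  $H_1(C,\zz)\to H_1(C',\zz)$ that preserves the intersection forms and
  carries $\delta$ to $\delta'$ if and only if $\delta$ and $\delta'$
  have the same eigenvalues, with multiplicities, on $H^0(C,\Omega^1)$
  and $H^0(C',\Omega^1)$.
\end{thm}

We prove this in a form that also covers all abelian covers of $\pp^1$
(Theorem~\ref{thm:abelian}). Over an arbitrary base curve it fails for
every noncyclic abelian group (Remark~\ref{rem:sharp}).

\begin{rem}
  For $N$ prime, Theorem~\ref{thm:main}(i) is classical; see the
  adapted homology bases in \cite{Gilman}. The symplectic lattice was
  studied for prime order by Edmonds and Ewing \cite{EE}, and Symonds
  \cite{Symonds} described it explicitly for odd prime order. We make
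  no claim of novelty for Theorem~\ref{thm:polarized} when $N$ is
  prime. Totally ramified covers of $\pp^1$ are treated topologically
  by Kontogeorgis and Paramantzoglou \cite{KP}. For general cyclic
  covers of $\pp^1$, Katsimprakis and Kontogeorgis \cite{KK} present
  the Alexander module by Fox derivatives and decompose the homology
  over fields of characteristic prime to $N$. Kim \cite{Kim} obtains
  free summands of $T_\ell J$ from the totally ramified points. In
  characteristic $p$, the module $T_pJ$ is studied for covers of
  $p$-power degree in \cite{RVM}. Garnek \cite{Garnek} shows that the
  genus and the ramification data determine the crystalline cohomology
  when the Sylow $p$-subgroup is cyclic, and he computes it for
  $\zz/p^n\zz$. His formula contains the assertion on $\DD(J)$ for
  $N=p^n$. Decompositions of the shape (\ref{eq:model}) also appear in
  Orlik's conjecture on Milnor lattices, and we take the word
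  \emph{standard} for them from Hertling and Mase \cite{HM}.
\end{rem}

Section 2 gives criteria for a lattice to have such a decomposition.
They are applied to curves in Section 3, which contains the proofs of
all the statements above. Three lemmas of an arithmetic nature are
deferred to Section 4.

\section{Decomposition of lattices}

In this section $G$ is a cyclic group of order $N$ with generator $T$,
and $\OO$ is $\zz$ or a discrete valuation ring of characteristic zero.
A \emph{lattice} is an $\OO[G]$-module that is free of finite rank over
$\OO$. For a subgroup $H$ we put $\Nm_H:=\sum_{\sigma\in H}\sigma$.

\begin{sect}\label{ss:standard}
  A lattice $M$ is \emph{standard} if
  $M\simeq\bigoplus_{j=1}^s\OO[G]/\mathfrak a_j$ for a chain of ideals
  $\mathfrak a_1\subseteq\dots\subseteq\mathfrak a_s$. By Gauss's lemma,
  a torsion-free quotient of $\OO[G]$ has the form $\OO[T]/(F)$ with
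  $F$ a monic divisor of $T^N-1$. So $M$ is standard exactly when
  \[M\simeq\bigoplus_{j=1}^s\OO[T]/(A_j),\qquad
    A_s\mid\dots\mid A_1\mid T^N-1.\]
  The $A_j$ are then the invariant factors of $T$ over the fraction
  field of $\OO$. As $T^N-1$ is separable over that field, a standard
  lattice is determined by the characteristic polynomial of $T$.
\end{sect}

The next lemma uses Bass's stable range theorem \cite{Bass} in the
following form. If $a_1,\dots,a_s$ generate the unit ideal of a
commutative noetherian ring of dimension one and $s\geq3$, then so do
$a_1+c_1a_s,\dots,a_{s-1}+c_{s-1}a_s$ for suitable $c_j$.

\begin{lem}\label{lem:cancel}
  Let $\OO=\zz$, let $A$ be a monic divisor of $T^N-1$, and put
  $\Gamma:=\zz[T]/(A)$. If $M$ is a lattice killed by $A$ and
  $M\oplus\Gamma$ is standard, then $M$ is standard.
\end{lem}
\begin{proof}
  We may assume $A\neq1$. Write
  $S:=M\oplus\Gamma=\bigoplus_{j=1}^s\Gamma x_j$, where $x_j$ has
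  annihilator $(A_j)$ in $\zz[T]$ and $A_s\mid\dots\mid A_1$. Comparing
  annihilators gives $A_1=A$. We show by induction on $s$ that every
  surjection $\varphi:S\to\Gamma$ has kernel isomorphic to
  $\bigoplus_{j\geq2}\zz[T]/(A_j)$. For $s=1$ this follows from the
  ranks.

  Let $s=2$ and $B:=A/A_2$. Put $a:=\varphi(x_1)$. Since $A_2$ kills
  $\varphi(x_2)$, we have $\varphi(x_2)=Bb$ for some $b$, and
  $(a,b)=\Gamma$ by surjectivity. The lattice $\ker\varphi$ has
  characteristic polynomial $A_2$, so it lies in
  \[\{x\in S: A_2x=0\}=\Gamma Bx_1\oplus\Gamma x_2
    \simeq(\zz[T]/(A_2))^2.\]
  This module is mapped to $B\Gamma\simeq\zz[T]/(A_2)$ by the unimodular
  row $(a,b)$. Hence $\ker\varphi$ is free over $\zz[T]/(A_2)$ with
  basis $(b,-a)$.

  Let $s\geq3$. Because $A_s\mid A_j$, we may replace $x_j$ by
  $x_j+c_jx_s$ for $j<s$ and arbitrary $c_j\in\Gamma$. By the stable
  range theorem we may therefore assume that $\varphi(x)=1$ for some
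  $x\in S':=\bigoplus_{j<s}\Gamma x_j$. The element
  $x_s':=x_s-\varphi(x_s)x$ lies in $\ker\varphi$ and is killed by
  $A_s$. Thus $S=S'\oplus\Gamma x'_s$ and
  $\ker\varphi\simeq\ker(\varphi|_{S'})\oplus\zz[T]/(A_s)$. The
  induction hypothesis applies to $S'$.
\end{proof}

\begin{sect}\label{ss:blocks}
  For the rest of the section, $\OO$ is a complete discrete valuation
  ring whose maximal ideal is generated by a prime number $\ell$. Write
  $G=P\times G'$ with $P$ the Sylow $\ell$-subgroup. Then $\OO[G']$ is a
  product of finite unramified extensions $\OO_i$ of $\OO$, and a
  lattice $M$ is a direct sum of $\OO_i[P]$-lattices $M_i$. By the
  definition in terms of ideals, $M$ is standard if and only if every
  $M_i$ is. In particular, all lattices are standard when $P=1$.
\end{sect}

\begin{lem}\label{lem:step}
  Suppose that $G$ has a subgroup $H$ of order $\ell$. If $M$ is a
  lattice such that $M^H$ is standard and $M^H=\Nm_HM$, then $M$ is
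  standard.
\end{lem}
\begin{proof}
  By \ref{ss:blocks} we may assume $G=P$. Then $\Lambda:=\OO[G]$ is
  local, and its maximal ideal $\m$ contains $B:=\Phi_N(T)=\Nm_H$. The
  ring $\OO[T]/(B)$ is a discrete valuation ring, since $\Phi_N(T+1)$
  is an Eisenstein polynomial. The module $M/BM=M/M^H$ is torsion-free,
  hence free over this ring, say of rank $k$. So $M/\m M$ has dimension
  $k$ over $\Lambda/\m$.

  Write $BM=\bigoplus_{j=1}^s\Lambda Bx_j$, where $Bx_j\neq0$ has
  annihilator $(A_j)$ and $A_s\mid\dots\mid A_1\mid T^{N/\ell}-1$. The
  $Bx_j$ are linearly independent in $BM/\m BM$, so the $x_j$ are
  independent in $M/\m M$. Extend them to elements $x_1,\dots,x_k$
  that give a basis of $M/\m M$. After subtracting $\Lambda$-linear
  combinations of $x_1,\dots,x_s$, we have $Bx_j=0$ for $j>s$. Put
  $A_j:=1$ for these $j$. By Nakayama's lemma the $x_j$ define a
  surjection
  \[\bigoplus_{j=1}^k\OO[T]/(A_jB)\longrightarrow M.\]
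  Both sides have rank $k\deg B+\sum_j\deg A_j$ over $\OO$, so it is an
  isomorphism.
\end{proof}

The following consequence is a form of the known cohomological
characterization of permutation lattices for cyclic $\ell$-groups
\cite{TW}. We include the short proof.

\begin{cor}\label{cor:criterion}
  A lattice $M$ is standard in each of the following cases:
  \begin{enumerate}
  \item[(a)] $M^H=\Nm_HM$ for all subgroups $H\subseteq P$;
  \item[(b)] $M/(\sigma-1)M$ is torsion-free for all $\sigma\in P$.
  \end{enumerate}
\end{cor}
\begin{proof}
  We may assume $G=P\neq1$. Put $\Lambda:=\OO[G]$.

  (a) Let $H$ have order $\ell$. For $H'\supseteq H$ we have
  $M^{H'}=\Nm_{H'}M=\Nm_{H'/H}M^H$. So the $\OO[G/H]$-lattice $M^H$
  satisfies (a), and is standard by induction on $N$. Now apply
  Lemma~\ref{lem:step}.

  (b) The embedding $x\mapsto\sum_\sigma\sigma\otimes\sigma^{-1}x$ of
  $M$ in $\Lambda\otimes_\OO M$ gives an exact sequence of lattices
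  $0\to M\to\Lambda^k\to M'\to0$. For $H=\dangle{\sigma}$, Tate
  cohomology yields
  \[M'^H/\Nm_HM'\simeq H^1(H,M)\simeq\ker(\Nm_H|_M)/(\sigma-1)M.\]
  The last group is a torsion submodule of $M/(\sigma-1)M$, so it is
  zero. By (a), $M'\simeq\bigoplus_{j=1}^s\OO[T]/(A_j)$ with
  $1\neq A_s\mid\dots\mid A_1$. Since $\Lambda$ is local, lifts of the
  $s$ generators extend to a basis of $\Lambda^k$, and the other basis
  vectors can be modified so as to map to zero. Hence
  $M\simeq\Lambda^{k-s}\oplus\bigoplus_jA_j\Lambda$. This is standard,
  because $A_j\Lambda\simeq\OO[T]/((T^N-1)/A_j)$.
\end{proof}

\begin{sect}\label{ss:functor}
  We will apply these results to $\MM=T_\ell$ and $\OO=\zz_\ell$ for any
  prime $\ell$, and to $\MM=\DD$ and $\OO=W$ for $\ell=\Char(K)$. Each
  of these functors takes short exact sequences of abelian varieties to
  short exact sequences of free $\OO$-modules. An endomorphism $\beta$
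  of an abelian variety $A$ factors as
  \[A\twoheadrightarrow A/A_0\xrightarrow{\ \bar\beta\ }\beta(A)
    \hookrightarrow A,\]
  where $A_0$ is the largest abelian subvariety of $\ker\beta$ and
  $\bar\beta$ is an isogeny with kernel $\Pi:=(\ker\beta)/A_0$. By
  exactness,
  \begin{equation}\label{eq:torsion}
    (\coker\MM(\beta))_{\mathrm{tors}}=\coker\MM(\bar\beta).
  \end{equation}
  In particular, $\coker\MM(\beta)$ is torsion-free if $\ker\beta$ is an
  abelian subvariety.

  Suppose that $\MM=\DD$, or that $\MM=T_\ell$ with $\ell\neq\Char(K)$.
  Then $\MM(\beta)$ has the same characteristic polynomial as $\beta$,
  and the length of (\ref{eq:torsion}) is the exponent of $\ell$ in the
  order of $\Pi$. In the second case (\ref{eq:torsion}) is isomorphic to
  the $\ell$-part of $\Pi(K)$. For these facts see
  \cite[Sections 18, 19]{Mumford} and \cite[Chapters III, V]{Demazure}.
\end{sect}

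\section{Jacobians of cyclic covers}

We return to the notation of Section~\ref{sec:intro}. Put
$G:=\dangle{\delta}$, $\bar C:=C/G$ and
$\Lambda:=\zz[G]=\zz[T]/(T^N-1)$. For $d\mid N$ let
$Q_d:=(T^N-1)/(T^d-1)$. We repeatedly use the following equality of
ideals of $\zz[T]$, which comes from the Euclidean algorithm:
\begin{equation}\label{eq:euclid}
  (T^a-1,\,T^b-1)=(T^{\gcd(a,b)}-1).
\end{equation}

\begin{sect}\label{ss:cells}
  Let $K=\cc$, and let $\QQ_1,\dots,\QQ_r\in\bar C$ be the branch
  points. The fundamental group of their complement has the usual
  generators $a_1,b_1,\dots,a_h,b_h,c_1,\dots,c_r$ with relation
  $\prod[a_j,b_j]\prod c_i=1$. The cover is given by a surjection $\phi$
  from this group to $G$. Write $\phi(c_i)=T^{e_i}$ with $e_i>0$, and
  put
  \[d_i:=\gcd(e_i,N),\qquad d:=\gcd(N,d_1,\dots,d_r),\qquad Q:=Q_d.\]
  Suppose $h\geq1$, and fix a disc containing the branch points. The
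  homeomorphisms of $\bar C$ that fix this disc induce all of
  $\Sp_{2h}(\zz)$ on the homology of its complement
  \cite[Chapter 6]{FM}, and $\Sp_{2h}(\zz)$ is transitive on primitive
  vectors. So we may choose the generators with $\phi(a_1)=T^e$ for some
  $e>0$, and with $\phi$ trivial on all the other $a_j$ and on all
  $b_j$. Surjectivity of $\phi$ means that $\gcd(e,d)=1$.

  The generators are the edges of a cell decomposition of $\bar C$ with
  one vertex, one disc around each $\QQ_i$, and one further $2$-cell. In
  the lifted decomposition of $C$, the $0$-chains form the module
  $\Lambda$. The $1$-chains form a free $\Lambda$-module on lifts
  $\tilde x$ of the generators $x$, and $\partial\tilde x=\phi(x)-1$.
  The cells above the $i$-th disc have as boundaries the translates of
  $Q_{d_i}\tilde c_i$. Those above the last $2$-cell have as boundaries
  the translates of
  \[w:=(T^e-1)\tilde b_1+v,\qquad
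    v:=\sum_{i=1}^rT^{e_1+\dots+e_{i-1}}\tilde c_i,\]
  where $w=v$ if $h=0$. This is the usual complex of Fox calculus
  (cf.~\cite{KK}). Therefore
  \begin{equation}\label{eq:H1}
    H_1(C,\zz)=\ker(\partial:\Lambda^{2h}\oplus E\to\Lambda)/\Lambda w,
    \qquad E:=\bigoplus_{i=1}^r\bigl(\zz[T]/(Q_{d_i})\bigr)\tilde c_i.
  \end{equation}
\end{sect}

\begin{prop}\label{prop:split}
  There is a decomposition $E=E_0\oplus\Lambda v\oplus E_1$ with the
  following properties. The map $\partial$ kills $E_0\oplus\Lambda v$
  and sends $E_1$ isomorphically onto $(T^d-1)\Lambda$; we have
  $\Lambda v\simeq\zz[T]/(Q)$; and $E_0$ is standard and killed by $Q$.
\end{prop}
\begin{proof}
  If $r=0$, then $Q=1$ and all these modules vanish. Let $r\geq1$. Each
  $Q_{d_i}$ divides $Q$, so $E$ is a module over $\Gamma:=\zz[T]/(Q)$.
  By (\ref{eq:euclid}), $\partial E=(T^d-1)\Lambda$, and this is free of
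  rank one over $\Gamma$. Hence $E=\ker(\partial|_E)\oplus E_1$ with
  $E_1\simeq\Gamma$. Also $\partial v=T^{e_1+\dots+e_r}-1=0$.

  We have $Q/Q_{d_i}=(T^{d_i}-1)/(T^d-1)$. So (\ref{eq:euclid}) provides
  $u_i\in\zz[T]$ with $\sum_i u_iQ/Q_{d_i}=1$. The rule
  \[T^{e_1+\dots+e_{i-1}}\tilde c_i\longmapsto u_iQ/Q_{d_i}\]
  defines a homomorphism $\lambda:E\to\Gamma$ with $\lambda(v)=1$. Thus
  $\Lambda v\simeq\Gamma$, and $\ker(\partial|_E)=E_0\oplus\Lambda v$
  with $E_0:=\ker(\partial|_E)\cap\ker\lambda$. Finally,
  $E\simeq E_0\oplus\Gamma^2$ is standard by Lemma~\ref{lem:sort}. Two
  applications of Lemma~\ref{lem:cancel} show that $E_0$ is standard.
\end{proof}

\begin{proof}[Proof of the main theorem, part \textup{(i)}]
  By \ref{ss:standard} it suffices to show that $H_1(C,\zz)$ is
  standard. If $h=0$, it is isomorphic to $E_0$ by (\ref{eq:H1}). If
  $h\geq1$, it is isomorphic to
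  $\Lambda^{2h-2}\oplus M_a\oplus M_b\oplus E_0$, where
  \[M_a:=\ker(\partial:\Lambda\tilde a_1\oplus E_1\to\Lambda),\qquad
    M_b:=(\Lambda\tilde b_1\oplus\Lambda v)/\Lambda w.\]
  Since $\gcd(e,d)=1$, projection to the first summand gives
  \[M_a\simeq\{x\in\Lambda:(T^e-1)x\in(T^d-1)\Lambda\}=P_d\Lambda
    \simeq\zz[T]/((T-1)Q).\]
  Eliminating $v$ from $M_b$ and using (\ref{eq:euclid}), we get
  \[M_b\simeq\zz[T]/\bigl((T^d-1)Q,\,(T^e-1)Q\bigr)=\zz[T]/((T-1)Q).\]
  Hence
  \[H_1(C,\zz)\simeq\Lambda^{2h-2}\oplus
    \bigl(\zz[T]/((T-1)Q)\bigr)^2\oplus E_0.\]
  This lattice is standard, because $E_0$ is standard and killed by $Q$,
  and $(T-1)Q$ divides $T^N-1$.
\end{proof}

Now let $K$ be arbitrary. Since wild ramification is allowed, we need
two familiar facts in their scheme-theoretic form.

\begin{prop}\label{prop:jac}
  Let $H=\dangle{\sigma}$ be a subgroup of $G$, let
  $\pi:C\to C':=C/H$ be the quotient map, and put $J':=\Jac(C')$.
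  \begin{enumerate}
  \item[(a)] If $H$ fixes a point of $C$, then $\pi^*:J'\to J$ is a
    closed immersion.
  \item[(b)] If $H$ acts freely, then the group scheme $\ker(\sigma-1)$
    is an abelian subvariety of $J$.
  \end{enumerate}
\end{prop}
\begin{proof}
  (a) Let $\QQ$ be a fixed point and $S$ a $K$-scheme. A point of
  $J'(S)$ is given by a line bundle $\LZ$ on $C'\times S$ with a
  trivialization along $\pi(\QQ)\times S$. If it lies in $\ker\pi^*$,
  then $\pi^*\LZ$ has a unique nowhere vanishing section $s$ extending
  the trivialization along $\QQ\times S$. By uniqueness, $s$ is
  $H$-invariant. As $S$ is flat over $K$, we have
  $(\pi_*\pi^*\LZ)^H=\LZ$. So $s$ descends to a trivialization of $\LZ$,
  and the group scheme $\ker\pi^*$ is trivial.

  (b) Let $\LZ$ be a line bundle of degree zero on $C$ with
  $\sigma^*\LZ\simeq\LZ$. The $\abs{H}$-fold iterate of such an
  isomorphism is a scalar, which becomes $1$ after rescaling. So $\LZ$
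  descends along the \'etale cover $\pi$. This shows that
  $\ker(\sigma-1)$ has the same $K$-points as the abelian subvariety
  $\pi^*J'$, which has dimension $\dim J'$. Its Lie algebra is
  $H^1(C,\OO_C)^H$. The Hochschild--Serre spectral sequence gives an
  exact sequence
  \[0\to H^1(H,K)\to H^1(C',\OO_{C'})\to H^1(C,\OO_C)^H\to
    H^2(H,K)\to0.\]
  The outer terms have equal dimension because $H$ is cyclic. So the Lie
  algebra has dimension $\dim J'$, and $\ker(\sigma-1)$ is smooth.
\end{proof}

The induction over intermediate covers by means of $\pi^*$ follows
\cite{WXY}. Lemma~\ref{lem:step} takes the place of the freeness
criterion used there.

\begin{proof}[Proof of the main theorem, parts \textup{(ii)} and
  \textup{(iii)}]
  Let $\MM$, $\OO$ and $\ell$ be as in \ref{ss:functor}. By
  \ref{ss:standard} and \ref{ss:functor}, it suffices to prove that
  $M:=\MM(J)$ is standard. We use induction on $N$. Let $P$ be the Sylow
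  $\ell$-subgroup of $G$.

  Suppose that $P$ acts freely on $C$; this includes the case $P=1$. By
  Proposition~\ref{prop:jac}(b) and (\ref{eq:torsion}), the module
  $M/(\sigma-1)M$ is torsion-free for all $\sigma\in P$. So $M$ is
  standard by Corollary~\ref{cor:criterion}(b).

  Otherwise the subgroup $H$ of order $\ell$ has a fixed point, since
  it lies in every nontrivial subgroup of $P$. By
  Proposition~\ref{prop:jac}(a), $\MM(\pi^*)$ is a $G$-equivariant
  embedding of $\MM(J')$ in $M$ with torsion-free cokernel. Under the
  principal polarizations, $\pi_*:J\to J'$ is dual to the closed
  immersion $\pi^*$. It is therefore surjective with an abelian
  subvariety as kernel, and so $\MM(\pi_*)$ is surjective. From
  $\Nm_H=\pi^*\pi_*$ we see that $\Nm_HM\simeq\MM(J')$ and that
  $M/\Nm_HM$ is torsion-free. Since
  $\ell M^H\subseteq\Nm_HM\subseteq M^H$, it follows that
  \[M^H=\Nm_HM\simeq\MM(J').\]
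  This lattice is standard by the induction hypothesis for $G/H$ acting
  on $C/H$. Lemma~\ref{lem:step} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
  We may assume $g>0$. An element of $\qq[\delta]\cap\End(J)$ has the
  form $u(\delta)$ with $u\in\qq[T]$ and $\deg u<\deg F_1$. For
  $\ell\neq\Char(K)$ it preserves $T_\ell J$, which has
  $\zz_\ell[T]/(F_1)$ as a direct summand. Applying $u(\delta)$ to the
  generator of this summand shows that $u\in\zz_\ell[T]$. In positive
  characteristic, the same argument with $\DD(J)$ gives $u\in W[T]$. So
  $u$ is integral at every prime, and $u\in\zz[T]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
  Put $B_j:=\gcd(\Phi_U,F_j)$. The torsion submodule of
  $L_\delta/\Phi_UL_\delta$ is
  \begin{equation}\label{eq:components}
    \bigoplus_j(B_j)/(\Phi_U,F_j)\simeq
    \bigoplus_j\zz[T]/(\Phi_U/B_j,\,F_j/B_j).
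  \end{equation}
  By Theorem~\ref{thm:main} and \ref{ss:functor}, its order is the one
  we seek. The $j$-th summand has order
  $\abs{\Res(\Phi_U/B_j,F_j/B_j)}$. For $D\in U$ and $D'\notin U$, the
  factor $\Res(\Phi_D,\Phi_{D'})$ occurs in this resultant exactly when
  $m_D<j\leq m_{D'}$. This proves the formula. For $U=\{1\}$, the group
  (\ref{eq:components}) is $\bigoplus_{j>m_1}\zz/F_j(1)\zz$, and each of
  these $F_j(1)$ divides $P_N(1)=N$. The last assertion now follows from
  \ref{ss:functor}.
\end{proof}

It remains to prove Theorem~\ref{thm:polarized}. From here on $K=\cc$,
and $G$ is any finite abelian group acting faithfully on $C$.

\begin{sect}\label{ss:nielsen}
  The \emph{branch data} of $C$ is the multiset of local monodromies
  $\gamma_i:=\phi(c_i)\in G\setminus\{1\}$. Let $G_0$ be the subgroup
  they generate. The quotient $G/G_0$ is cyclic if $G$ is cyclic, and
  trivial if $C/G\simeq\pp^1$.

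  When $G/G_0$ is cyclic, the genus $h$ and the branch data determine
  the action up to an orientation-preserving equivariant homeomorphism.
  This is due to Nielsen \cite{Nielsen} for cyclic groups and to Edmonds
  \cite{Edmonds} for abelian groups. We recall the reason. Identify the
  two quotients so that the monodromy maps $\phi$ and $\phi'$ agree on
  the $c_i$. Since $\Sp_{2h}(\zz)$ is transitive on the surjections from
  $\zz^{2h}$ to a given finite cyclic group, we may assume
  $\phi\equiv\phi'$ modulo $G_0$. Then
  $\phi'/\phi\in\Hom(H_1(\bar C),G_0)$. Pushing $\QQ_i$ around a loop
  $c$ multiplies $\phi$ by $z\mapsto\gamma_i^{\pm(z\cdot c)}$, and these
  homomorphisms generate $\Hom(H_1(\bar C),G_0)$.

  By a \emph{move} on branch data we mean the replacement of two entries
  $\gamma,\gamma^{-1}$ by $\gamma',\gamma'^{-1}$, where
  $\dangle{\gamma}=\dangle{\gamma'}$. A move does not change $G_0$.
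\end{sect}

\begin{prop}\label{prop:move}
  Given a move on the branch data of $C$, there is a closed connected
  oriented surface $C''$ with an orientation-preserving action of $G$
  that has the new branch data and the same quotient genus, together
  with a $G$-equivariant isomorphism $H_1(C)\to H_1(C'')$ preserving the
  intersection forms.
\end{prop}
\begin{proof}
  Put $H:=\dangle{\gamma}$ and $m:=\abs H$. Choose a closed disc
  $\Delta\subset\bar C$ that has the two branch points in its interior
  and contains no others. Let $S\subset C$ be its preimage. The
  monodromy along $\partial\Delta$ is trivial, so
  $\partial S=G\times\partial\Delta$. The components $S_\alpha$ of $S$
  are indexed by the cosets $\alpha\in G/H$. Each has boundary
  $\alpha\times\partial\Delta$ and Euler characteristic $2-m$, so it is
  a sphere with $m$ holes. The same description applies to the
  $G$-cover $S''$ of $\Delta$ with monodromies $\gamma',\gamma'^{-1}$.
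  Define $C''$ by cutting out $S$ and gluing in $S''$.

  There is an orientation-preserving homeomorphism $S\to S''$, not
  necessarily equivariant, that is the identity on the boundary. Use it
  to identify $C''$ with $C$. We obtain two actions $\rho$ and $\rho''$
  of $G$ on $C$ that agree outside the interior of $S$. We must show
  that they are conjugate in $\Sp(H_1(C))$.

  Let $L_\alpha:=H_1(S_\alpha)$ and
  $L:=H_1(S)=\bigoplus_\alpha L_\alpha$. Since $L$ is generated by
  boundary circles, its image in $H_1(C)$ is isotropic. Let
  $\Sigma_\alpha\subseteq L_\alpha\otimes L_\alpha$ be the group of
  symmetric tensors, and $\Sigma:=\bigoplus_\alpha\Sigma_\alpha$, with
  $G$ acting through $\rho$. For $s=\sum_ku_k\otimes v_k\in\Sigma$ set
  \[\tau(s)z:=z+\sum_k(z\cdot u_k)\,v_k,\qquad z\in H_1(C).\]
  By isotropy and symmetry, $\tau:\Sigma\to\Sp(H_1(C))$ is a
  homomorphism. It satisfies
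  $\tau(\sigma s)=\rho(\sigma)_*\tau(s)\rho(\sigma)_*^{-1}$ for
  $\sigma\in G$.

  A homeomorphism $f$ of $S$ that fixes $\partial S$ pointwise has a
  variation
  \[\var(f)\in\Hom(H_1(S,\partial S),L)=L\otimes L,\qquad
    \var(f)(z):=[f(z)-z].\]
  Here $u\otimes v$ stands for $z\mapsto(z\cdot u)v$, by Lefschetz
  duality. As $f$ acts trivially on $L$, we have
  $\var(ff')=\var(f)+\var(f')$. Up to isotopy fixing the boundary, $f$
  is a product of Dehn twists \cite[Chapter 4]{FM}, and the twist about
  a curve $c$ has variation $\pm c\otimes c$. Hence $\var(f)\in\Sigma$.
  The extension of $f$ to $C$ by the identity acts on $H_1(C)$ as
  $\tau(\var(f))$.

  The variation is compatible with conjugation by $\rho(G)$, so
  $\sigma\mapsto\var(\rho''(\sigma)\rho(\sigma)^{-1})$ is a $1$-cocycle
  of $G$ with values in $\Sigma$. The module $\Sigma$ is induced from
  the $H$-module $\Sigma_\alpha$, and $L_\alpha\simeq\zz[H]/(\Nm_H)$.
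  Shapiro's lemma and Lemma~\ref{lem:H1} give $H^1(G,\Sigma)=0$. So the
  cocycle equals $\sigma\mapsto s-\sigma s$ for some $s\in\Sigma$, and
  \[\rho''(\sigma)_*=\tau(s-\sigma s)\rho(\sigma)_*
    =\tau(s)\,\rho(\sigma)_*\,\tau(s)^{-1}\qquad(\sigma\in G).\qedhere\]
\end{proof}

Theorem~\ref{thm:polarized} is the equivalence of (a) and (b) below for
cyclic $G$.

\begin{thm}\label{thm:abelian}
  Let a finite abelian group $G$ act faithfully on curves $C$ and $C'$
  over $\cc$, and suppose that $G/G_0$ is cyclic for $C$. The following
  are equivalent:
  \begin{enumerate}
  \item[(a)] there is a $G$-equivariant isomorphism
    $H_1(C,\zz)\to H_1(C',\zz)$ that preserves the intersection forms;
  \item[(b)] $H^0(C,\Omega^1)\simeq H^0(C',\Omega^1)$ as representations
    of $G$;
  \item[(c)] $C/G$ and $C'/G$ have the same genus, and the two branch
    data are related by a sequence of moves.
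  \end{enumerate}
\end{thm}
\begin{proof}
  Let $n_\chi$ be the multiplicity of a character $\chi$ in
  $H^0(C,\Omega^1)$. By the Hodge decomposition, $n_\chi$ is the
  positive index of the hermitian form $i\int\omega\wedge\bar\eta$ on
  the $\chi$-part of $H^1(C,\cc)$. So (a) implies (b). That (c) implies
  (a) follows from Proposition~\ref{prop:move} and \ref{ss:nielsen}.

  Assume (b). Both quotients have genus $h=n_1$. Write
  $\chi(\gamma)=\exp(2\pi i\,t_\chi(\gamma))$ with
  $0\leq t_\chi(\gamma)<1$. For real $t$ put
  $\saw{t}:=t-\lfloor t\rfloor-\frac12$ if $t\notin\zz$, and
  $\saw{t}:=0$ otherwise. The Chevalley--Weil formula \cite{CW} states
  that $n_\chi=h-1+\sum_it_\chi(\gamma_i)$ for $\chi\neq1$. (The
  opposite convention for the action exchanges $\chi$ and $\bar\chi$,
  which is immaterial here.) Hence
  \[n_\chi+n_{\bar\chi}=2h-2+\abs{\{i:\chi(\gamma_i)\neq1\}},\qquad
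    n_\chi-n_{\bar\chi}=2\sum_i\saw{t_\chi(\gamma_i)}.\]
  Let $\nu(\gamma)$ be the multiplicity of $\gamma$ in the branch data
  of $C$ minus its multiplicity in that of $C'$. Then $\nu$ satisfies
  the hypotheses of Lemma~\ref{lem:independence}. So for every cyclic
  subgroup $H\neq1$, the restriction of $\nu$ to the generators of $H$
  has sum zero and is invariant under inversion. If $\abs H=2$, it
  vanishes. If $\abs H>2$, remove the common entries from the two branch
  data. The generators of $H$ that remain form equally many pairs
  $\{\gamma,\gamma^{-1}\}$ on the two sides, and these can be exchanged
  by moves. This proves (c).
\end{proof}

\begin{rem}\label{rem:sharp}
  For a noncyclic abelian group $G$, the hypothesis on $G/G_0$ cannot be
  dropped, even if the intersection forms are ignored. Choose generators
  $\sigma_1,\dots,\sigma_{h-1}$ of $G$, and $x,y\in G$ with
  $x\wedge y\neq0$ in $H_2(G,\zz)=\bigwedge^2G$. Consider the two
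  unramified $G$-covers of a curve $\bar C$ of genus $h$ with
  $\phi(a_j)=\sigma_j$ and $\phi(b_j)=1$ for $j<h$, and with
  $(\phi(a_h),\phi(b_h))$ equal to $(1,1)$ or $(x,y)$. They satisfy (b)
  by the Chevalley--Weil formula. However, the exact sequence
  \[H_2(\bar C)\to H_2(G,\zz)\to H_1(C)_G\to H_1(\bar C)\]
  shows that the torsion subgroup of $H_1(C)_G$ is $\bigwedge^2G$ in the
  first case and $\bigwedge^2G/\dangle{x\wedge y}$ in the second.

  Likewise, Theorem~\ref{thm:main} does not extend to principally
  polarized abelian varieties. The automorphism $(1,-1)$ of a product of
  two elliptic curves over $\cc$ is trivial on the $2$-torsion, whereas
  $T$ acts nontrivially on $\zz[T]/(2,T^2-1)$.
\end{rem}

\section{Arithmetic Results}

We supply the three lemmas that were used in Section 3.

\begin{lem}\label{lem:sort}
  For any divisors $d_1,\dots,d_r$ of $N$, the lattice
  $\bigoplus_i\zz[T]/(Q_{d_i})$ is standard.
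\end{lem}
\begin{proof}
  Call a set $U$ of divisors of $N$ \emph{upward closed} if $D\in U$ and
  $D\mid D'\mid N$ imply $D'\in U$. We have $Q_d=\Phi_U$ for the upward
  closed set $U=\{D: D\nmid d\}$.

  Let $U$ and $V$ be upward closed, $D\in U\setminus V$ and
  $D'\in V\setminus U$. Neither of $D,D'$ divides the other. Dividing
  (\ref{eq:euclid}) by $T^{\gcd(D,D')}-1$ therefore gives
  $(\Phi_D,\Phi_{D'})=\zz[T]$, as in \cite[Section 4]{WXY}. It follows
  that $a:=\Phi_{U\setminus V}$ and $b:=\Phi_{V\setminus U}$ satisfy
  $ua+vb=1$ for some $u,v\in\zz[T]$. In the identity
  \[\begin{pmatrix}u&v\\-b&a\end{pmatrix}
    \begin{pmatrix}a&0\\0&b\end{pmatrix}
    \begin{pmatrix}1&-vb\\1&ua\end{pmatrix}
    =\begin{pmatrix}1&0\\0&ab\end{pmatrix}\]
  the first and third matrices have determinant $1$. Multiplying by
  $\Phi_{U\cap V}$ and taking cokernels, we obtain
  \[\zz[T]/(\Phi_U)\oplus\zz[T]/(\Phi_V)\simeq
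    \zz[T]/(\Phi_{U\cap V})\oplus\zz[T]/(\Phi_{U\cup V}).\]
  So in a sum $\bigoplus_i\zz[T]/(\Phi_{U_i})$ with all $U_i$ upward
  closed, two sets that are not nested may be replaced by their
  intersection and union. These are again upward closed, and the bounded
  quantity $\sum_i\abs{U_i}^2$ strictly increases. After finitely many
  steps the sets form a chain.
\end{proof}

\begin{lem}\label{lem:H1}
  Let $H$ be a finite cyclic group, $L:=\zz[H]/(\Nm_H)$, and
  $\Sigma\subseteq L\otimes_\zz L$ the submodule of symmetric tensors.
  Then $H^1(H,\Sigma)=0$.
\end{lem}
\begin{proof}
  The dual of $L$ is the augmentation ideal of $\zz[H]$, which is
  isomorphic to $L$ because $H$ is cyclic. Hence
  $\Sigma\simeq\Hom(X,\zz)$, where $X:=\Sym^2L$ is the symmetric
  quotient of $L\otimes L$. The sequence $0\to\zz\to\qq\to\qq/\zz\to0$
  gives
  \[H^1(H,\Sigma)\simeq
    \coker\bigl(\Hom(X_H,\qq)\to\Hom(X_H,\qq/\zz)\bigr).\]
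  It is therefore enough to show that the group of coinvariants $X_H$ is
  torsion-free. The map $x\otimes y\mapsto xy^{-1}$, for $x,y\in H$,
  identifies $(L\otimes L)_H$ with $\zz[H]/\zz\Nm_H$, and turns the
  exchange of factors into inversion. So $X_H$ is the free abelian group
  on the sets $\{x,x^{-1}\}$ modulo one element, the image of $\Nm_H$.
  That element has coefficient $1$ at $\{1\}$. Thus $X_H$ is free.
\end{proof}

The last lemma uses the notation of the proof of
Theorem~\ref{thm:abelian}. It rests on Davenport's identity
\cite{Davenport}, in which $\mu$ is the M\"obius function and $t$ is any
real number:
\begin{equation}\label{eq:davenport}
  \sum_{k=1}^\infty\frac{\mu(k)}{k}\saw{kt}=-\frac{1}{\pi}\sin2\pi t.
\end{equation}

\begin{lem}\label{lem:independence}
  Let $G$ be a finite abelian group and $\nu:G\to\zz$ a function such
  that, for every character $\chi$ of $G$,
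  \[\sum_{\chi(\gamma)\neq1}\nu(\gamma)=0\qquad\text{and}\qquad
    \sum_{\gamma\in G}\nu(\gamma)\saw{t_\chi(\gamma)}=0.\]
  Then $\nu(\gamma)=\nu(\gamma^{-1})$ for all $\gamma$, and
  $\nu_H:=\sum_{\dangle{\gamma}=H}\nu(\gamma)$ vanishes for every cyclic
  subgroup $H\neq1$.
\end{lem}
\begin{proof}
  The first hypothesis says that every character kills
  $\sum_{H\neq1}\nu_H(1-\Nm_H/\abs H)$, so this element of $\qq[G]$ is
  zero. If $H\neq1$ were maximal with $\nu_H\neq0$, a generator of $H$
  would have the nonzero coefficient $-\nu_H/\abs H$ in it. Hence
  $\nu_H=0$ for all $H\neq1$.

  Apply the second hypothesis to $\chi^k$, multiply by $\mu(k)/k$, and
  sum over $k\geq1$. By (\ref{eq:davenport}),
  $\sum_\gamma\nu(\gamma)(\chi(\gamma)-\chi(\gamma^{-1}))=0$ for all
  $\chi$. So the function $\gamma\mapsto\nu(\gamma)-\nu(\gamma^{-1})$
  has Fourier transform zero, and it vanishes.
\end{proof}

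\end{document}
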